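\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,vmargin=3cm,hmargin=2.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}

\title{Level crossings in the ground state of the interacting Kitaev chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all ground state degeneracies of the open XYZ chain in a transverse field, that is, of the interacting Kitaev chain, in a neighbourhood of the Ising point which does not depend on the length $N$. We show that the splitting between the two parity sectors satisfies an exact renewal equation and, as a consequence, equals a tridiagonal determinant. Using this determinant we prove that the ground state has exactly $N$ level crossings as a function of the field for one sign of the anisotropy, and none at non-zero field for the other sign. The couplings may be disordered. The sudden appearance of $N$ crossings was predicted by Vionnet, Kumar and Mila (2017) from exact diagonalization and mean-field theory. For the uniform chain we also obtain the asymptotics of the splitting, and prove that its oscillations end precisely at the factorizing field of Peschel and Emery.

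\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} {\it Primary} 82B20, {\it Secondary} 81Q15, 47B36.

\smallskip\noindent
{\bf Keywords and phrases:} XYZ chain, Kitaev chain, level crossings, Majorana oscillations, continuants, disorder line.
\end{abstract}

\section{Introduction}

The Kitaev chain \cite{Kit} is the basic model of a one-dimensional topological superconductor. With a nearest-neighbour interaction, it is equivalent under the Jordan--Wigner transformation to the open XYZ chain in a transverse field,
\begin{equation}\label{H}
H=-\sum_{i=1}^{N-1}\bigl(J_i\sigma^z_i\sigma^z_{i+1}+J^y_i\sigma^y_i\sigma^y_{i+1}+J^x_i\sigma^x_i\sigma^x_{i+1}\bigr)-h\sum_{i=1}^N g_i\sigma^x_i ,
\end{equation}
where $\sigma^x,\sigma^y,\sigma^z$ are the Pauli matrices. In the fermionic language, $J_i+J_i^y$ is the hopping, $J_i-J_i^y$ the pairing, $2hg_i$ the chemical potential and $-J^x_i$ the interaction. The Hamiltonian commutes with the parity $P=\prod_i\sigma_i^x$. We write $E_\pm$ for its lowest eigenvalues in the sectors $P=\pm1$.

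In the ordered phase, $E_--E_+$ is exponentially small in $N$. It can vanish at special values of $h$, where the chain has an exact zero mode and the parity of the ground state switches. These crossings are understood when the fermions are free, i.e.\ $J^x_i=0$. For the uniform chain with $J_i=g_i=1$ and $0<J^y<1$ there are $N$ of them, at $h=2\sqrt{J^y}\cos\frac{j\pi}{N+1}$. See \cite{Kao}, and \cite{HV} for disordered chains.

The same pattern is seen when $J^x\ne0$, although no exact solution is available. It was found numerically in \cite{DKOL} and observed in chains of cobalt atoms in \cite{Tos}. Vionnet, Kumar and Mila \cite{VKM} studied the uniform chain with $J^y=0$. They gave evidence that all $N$ crossings appear together as soon as $J^x$ becomes negative. Their perturbation theory in $J^x$ indicated at most $2m+1$ crossings at order $m$, and they asked for another approach that would prove the statement. Their own explanation rests on a mean-field approximation. Further numerical evidence is given in \cite{CL,CMR}, and the disordered interacting case is left for future work in \cite{Junc}. As far as we know, the rigorous results on crossings at non-zero field concern the factorizing field \cite{PE,KTM,KST} and its inhomogeneous variants. There, after an adjustment at the two ends, the chain has two product ground states. This accounts for a single crossing with $h>0$.

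In the present paper we prove the predicted count near the Ising point $J^x_i=J^y_i=0$, with one smallness condition for all $N$ and for all real $h$ (Theorem \ref{main}). The couplings may vary from site to site. There are exactly $N$ crossings if $J_i^y>J_i^x$, and none at $h\neq0$ if $J^y_i\le J_i^x$. For the uniform chain we obtain the oscillating asymptotics of $E_--E_+$ and the limiting distribution of the crossings. We also show that the interval which they fill ends exactly at the factorizing field (Theorem \ref{uniform}). We do not treat large $J^x,J^y$, so the parameters of the experiment \cite{Tos} are not covered.

The difficulty is uniformity in $N$. The splitting first appears at an order of perturbation theory proportional to $N$, and its zeros are only $O(1/N)$ apart, so small errors at each site could destroy the count. We avoid this by an exact factorization property of the Taylor coefficients of $E_--E_+$ (Section \ref{sec:fact}). It leads to a renewal equation, which we convert into a three-term recurrence (Section \ref{sec:cont}). The crossings are then the zeros of the determinant of a Jacobi matrix that increases with $h$.

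\section{Domain wall picture of the model}

Put $n_i=\frac12(1-\sigma_i^z\sigma^z_{i+1})$ and
\[
A_i=\sigma^x_i\sigma^x_{i+1}(1-n_i),\qquad B_i=\sigma^x_i\sigma^x_{i+1}n_i,\qquad
\kappa_i=J_i^y-J_i^x,\qquad t_i=J_i^x+J^y_i .
\]
Thus $A_i$ flips a parallel pair of spins and $B_i$ an antiparallel pair. Up to a constant, \eqref{H} is the case $h_i=hg_i$ of
\begin{equation}\label{Hl}
H(\lambda)=H_0+V,\qquad H_0=\sum_i2J_in_i,\qquad V=-\sum_ih_i\sigma_i^x+\sum_i\kappa_iA_i-\sum_it_iB_i .
\end{equation}
We fix $\Lambda\ge1$ and numbers $J_i\in[1,\Lambda]$. The $3N-2$ couplings $\lambda=(h_i,\kappa_i,t_i)$ are regarded as independent complex variables, and we write $V=\sum_\nu\lambda_\nu V_\nu$.

The sector $P=s$ has the basis $|S\rangle=2^{-1/2}(|\sigma\rangle+s|{-\sigma}\rangle)$, $S\subset\{1,\dots,N-1\}$. Here $\sigma$ is the $\sigma^z$-configuration with $\sigma_N=1$ whose set of domain walls is $S$. Let $X_j$ change the occupation of the bond $j$, and put $X_0=1$, $X_N=s$. Then
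\[
\sigma_i^x=X_{i-1}X_i,\qquad A_i=X_{i-1}X_{i+1}(1-n_i),\qquad B_i=X_{i-1}X_{i+1}n_i,
\]
and $H_0|S\rangle=e(S)|S\rangle$ with $e(S)\ge2|S|$. Each $V_\nu$ acts on at most three bonds, and each bond belongs to the support of at most eight $V_\nu$.

The following lemma is the Kirkwood--Thomas argument \cite{KT,DK}, in the form used in \cite{Yar,BDL}. We include the proof because we need it for many complex variables.

\begin{lem}\label{KTlem}
Let $r=e^{-6}/200$. For $s=\pm1$ there is a holomorphic function $E_s(\lambda)$ on the polydisc $\max_\nu|\lambda_\nu|<r$ with $|E_s|\le N$. For real $\lambda$ it is the lowest eigenvalue of $H(\lambda)$ in the sector $P=s$, and it is simple in that sector.
\end{lem}
\begin{proof}
Let $a_S^\dag$ be the product of the wall creation operators on $S$. Put $T=\sum_{S\neq\emptyset}\xi_Sa_S^\dag$ and $\|\xi\|=\max_j\sum_{S\ni j}e(S)|\xi_S|$. The $a_S^\dag$ commute, so $e^{-T}H_0e^T=H_0+\sum e(S)\xi_Sa_S^\dag$. Hence $e^T|\emptyset\rangle$ is an eigenvector if and only if
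\[
\xi_S=\Phi(\xi)_S:=-e(S)^{-1}\langle S|e^{-T}Ve^T|\emptyset\rangle\qquad(S\ne\emptyset).
\]
We have $e^{-T}V_\nu e^T=e^{-T_\nu}V_\nu e^{T_\nu}$, where $T_\nu$ retains the sets $S$ that meet the support of $V_\nu$. The coefficients of $T_\nu$ have absolute sum at most $3\|\xi\|$. All $V_\nu$ and $a_S^\dag$ have norm at most $1$ on $\ell^1$.

Fix a bond $j$, and consider the $\ell^1$-norm of the part of $e^{-T_\nu}V_\nu e^{T_\nu}|\emptyset\rangle$ on the sets containing $j$. If $j$ is in the support of $V_\nu$, it is at most $e^{6\|\xi\|}$. Otherwise one of the creation operators must contain $j$, and the norm is at most $2v_\nu e^{6\|\xi\|}$, where $v_\nu$ is the sum of $|\xi_S|$ over those $S\ni j$ that occur in $T_\nu$. Since $\sum_\nu v_\nu\le8\sum_{S\ni j}|S||\xi_S|\le8\|\xi\|$, we get
\[
\|\Phi(\xi)\|\le r(8+16\|\xi\|)e^{6\|\xi\|}<\tfrac18\qquad(\|\xi\|\le1).
\]
By Cauchy's estimate, $\Phi$ is a contraction of the ball $\|\xi\|\le\frac12$. Its fixed point is holomorphic in $\lambda$, and the eigenvalue $E_s=\langle\emptyset|e^{-T}Ve^T|\emptyset\rangle$ satisfies $|E_s|\le3Nre^6\le N$.

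The operator $\tilde H=e^{-T}(H(\lambda)-E_s)e^T$ annihilates $|\emptyset\rangle$. Therefore
\[
\tilde H|S\rangle=e(S)|S\rangle+e^{-T}[V,a_S^\dag]e^T|\emptyset\rangle .
\]
The last term has $\ell^1$-norm at most $16|S|re^6\le e(S)/2$. By Gershgorin's theorem, the eigenvalues of $\tilde H$ on the quotient by $|\emptyset\rangle$ have real part at least $1$. This proves the last assertion.
\end{proof}

For an interval $I$ of $n$ sites, consider the open chain on $I$ and its normalized splitting
\begin{equation}\label{D}
D_I=\tfrac12(E_--E_+)\prod_{i,\,i+1\in I}J_i .
\end{equation}
We write $D=D_{[1,N]}$, and $D_I[m]$ for the Taylor coefficient of a monomial $\lambda^m$ of degree $|m|$. Lemma \ref{KTlem} and Cauchy's estimate give
\begin{equation}\label{Cauchy}
|D_I[m]|\le n\Lambda^nr^{-|m|}.
\end{equation}

\section{Factorization of the energy splitting}\label{sec:fact}

\subsection{Selection rules}

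For a monomial $m$, let $f_i(m)$ be its total degree in $h_i,\kappa_{i-1},\kappa_i,t_{i-1},t_i$. These are the couplings whose operators flip the spin $i$. Let $d_h,d_\kappa,d_t$ be the total degrees of $m$ in the three kinds of variables.

\begin{lem}\label{select}
If $I$ has $n$ sites and $D_I[m]\ne0$, then $f_i(m)$ is odd for every $i\in I$, and $d_h+2d_\kappa\geq n$. Moreover $D_{\{i\}}=h_i$, and the coefficient of $\kappa_i$ in $D_{\{i,i+1\}}$ is $-J_i$.
\end{lem}
\begin{proof}
Conjugation by $\sigma_i^z$ exchanges the two sectors and changes the sign of exactly the couplings counted by $f_i$. This gives the first assertion.

Let $\Uparrow,\Downarrow$ be the two constant configurations. Let $R$ be the inverse of $H_0$ on the other configurations, extended by zero. By the Rayleigh--Schr\"odinger formula, the coefficient of $\lambda^m$ in $E_s$ is a polynomial, independent of $s$, in numbers of the form
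\[
\langle\emptyset|W|\emptyset\rangle=\langle\Uparrow|W|\Uparrow\rangle+s\langle\Downarrow|W|\Uparrow\rangle,\qquad W=V_{\nu_1}R^{l_1}V_{\nu_2}\cdots V_{\nu_p},
\]
where $\lambda_{\nu_1}\cdots\lambda_{\nu_p}$ divides $\lambda^m$. The operators $\sigma_i^x$, $A_i$, $B_i$, $R$ change the number of down spins by $\pm1,\pm2,0,0$ respectively. If $d_h+2d_\kappa<n$, the second term therefore vanishes, and $D_I[m]=0$.

Finally, $E_s=-sh_i$ for one site, and the linear part of $E_s$ is $s\kappa_i$ for two sites.
\end{proof}

\subsection{Cuts}

Call the site $i$ {\it simple} for $m$ if $f_i(m)=1$. Call the bond $(i,i+1)$ a {\it cut} of $m$ if both its ends are simple and $m$ contains neither $\kappa_i$ nor $t_i$. A cut divides $I$ into intervals $I_L$, $I_R$, and $m$ into monomials $m_L$, $m_R$.

\begin{prop}\label{cut}
At a cut we have $D_I[m]=D_{I_L}[m_L]\,D_{I_R}[m_R]$.
\end{prop}
\begin{proof}
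Put $\kappa_i=t_i=0$, and take the other couplings real and small. Let $V_L$ be the sum of the terms of $V$ that flip the spin $i$, and $V_R$ the sum of those that flip the spin $i+1$. After multiplying these by parameters $\zeta_L,\zeta_R$, the Hamiltonian is
\[
H^0+\zeta_LV_L+\zeta_RV_R,\qquad H^0=H_L+H_R+2J_in_i .
\]
Here $H_L$ acts on $I_L$ and commutes with $\sigma_i^z$, while $H_R$ acts on $I_R$ and commutes with $\sigma^z_{i+1}$. The monomials with a cut at $(i,i+1)$ make up the coefficient of $\zeta_L\zeta_R$ in $D_I$.

Since $\sigma_i^z$ exchanges the parity sectors of $I_L$, Lemma \ref{KTlem} shows that the ground space of $H_L$ has dimension two. It has a real orthonormal basis $\phi_L^\pm$ with $\sigma_i^z\phi_L^\pm=\pm\phi_L^\pm$, whose two vectors are exchanged by the parity. Put $\gamma_L=\langle\phi_L^-,V_L\phi_L^+\rangle$. By first order perturbation theory, the coefficient of $\zeta_L$ in $\frac12(E_--E_+)$ for the chain $I_L$ is $-\gamma_L$. Define $\phi_R^\pm$ and $\gamma_R$ in the same way.

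The ground state of $H^0$ in the sector $s$ is
\[
\Omega_s=2^{-1/2}(\phi_L^+\otimes\phi_R^++s\,\phi_L^-\otimes\phi_R^-).
\]
The vectors $V_L\Omega_s$ and $V_R\Omega_s$ lie in the subspace $n_i=1$. Let $E_L,E_R$ be the ground energies of $H_L,H_R$. On this subspace the reduced resolvent is
\[
R=\bigl((H_L-E_L)+(H_R-E_R)+2J_i\bigr)^{-1}.
\]
The coefficient of $\zeta_L\zeta_R$ in $E_s$ is $-2\langle V_L\Omega_s,RV_R\Omega_s\rangle$. As $R$ preserves $\sigma_i^z$ and $\sigma_{i+1}^z$, only the two terms
\[
\bigl\langle V_L\phi_L^\mp\otimes\phi_R^\mp,\ R\,(\phi_L^\pm\otimes V_R\phi_R^\pm)\bigr\rangle
\]
contribute. In each of them the right vector is annihilated by $H_L-E_L$ and the left vector by $H_R-E_R$. Hence $R$ may be replaced by $1/(2J_i)$, and each term equals $\gamma_L\gamma_R/(2J_i)$.

The coefficient of $\zeta_L\zeta_R$ in $E_s$ is thus $-s\gamma_L\gamma_R/J_i$, and in $\frac12(E_--E_+)$ it is $(-\gamma_L)(-\gamma_R)/J_i$. With the normalization \eqref{D}, comparison of Taylor coefficients gives the proposition.
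\end{proof}

\subsection{The renewal equation}

A {\it block} is an interval $I$ together with a choice of which of its ends are {\it marked}. Let $K_I$ be the sum of $D_I[m]\lambda^m$ over all $m$ that have no cut and for which the marked ends are simple.

For the chain $[1,N]$, we mark every end of a subinterval except a left end at $1$ or a right end at $N$. Splitting a monomial at all of its cuts gives a sequence of monomials on consecutive blocks, and this correspondence is bijective. All the series converge absolutely in the polydisc. Proposition \ref{cut} therefore yields the exact relation
\begin{equation}\label{renewal}
D=F_N,\qquad\text{where}\quad F_0=1,\quad F_i=\sum_{n=1}^iK_{[i-n+1,\,i]}\,F_{i-n}.
\end{equation}
Decompositions at cut points are familiar from Ornstein--Zernike theory (see e.g.\ \cite{CIV}). Here they are applied to Taylor coefficients.

Put $K_I^0=h_i$ if $I=\{i\}$, $K_I^0=-J_i\kappa_i$ if $I=\{i,i+1\}$, and $K_I^0=0$ otherwise. Note that $K_I=K_I^0$ for a single site. Replacing $K$ by $K^0$ in \eqref{renewal} gives the leading order formula known for free fermions (cf.\ \cite{PD}). The next lemma controls the difference.

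\begin{lem}\label{block}
Let $M\ge1$ and $0<\theta<1$. There are $\eps_1\in(0,1)$ and $C_1$, depending only on $M,\theta,\Lambda$, with the following property. If
\[
0<\rho^2\le\eps\le\eps_1,\qquad|h_i|\le M\rho,\qquad|\kappa_i|\le M\rho^2,\qquad|t_i|\le\eps,
\]
then $\lambda$ lies in the polydisc, and every block of $n$ sites satisfies
\[
|K_I-K_I^0|\le C_1\eps\,(\theta\rho)^n .
\]
\end{lem}
\begin{proof}
Let $m$ contribute to $K_I$. We have $\sum_if_i=d_h+2d_\kappa+2d_t$. By Lemma \ref{select} it follows that $d_h+2d_\kappa=n+2u$ with an integer $u\ge0$, and that $\sum_i(f_i-1)=2(u+d_t)$. So at most $u+d_t$ sites are not simple.

Three consecutive sites cannot all be simple. Indeed, since there is no cut, both bonds between them would contribute a variable to $m$, and the middle site would have $f_i\ge2$. If all sites are simple, then $n\le2$ and $\lambda^m$ is $h_i$ or $\kappa_i$, since Lemma \ref{select} excludes $t_i$. These two terms make up $K_I^0$. Every other contributing monomial therefore satisfies
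\[
u+d_t\ge\max\bigl(1,(n-2)/3\bigr).
\]

Put $\rho_1=r/(2M)$, $\delta=\eps/\rho_1^2$ and $\delta_1=\eps_1/\rho_1^2$, and require $\delta_1\le1$. Then $|\lambda_\nu|\le r/2$ for all $\nu$. For the monomials just described,
\[
|\lambda^m|\le(r/2)^{|m|}(\rho/\rho_1)^{n}\,\delta^{\,u+d_t}\le(r/2)^{|m|}(\rho/\rho_1)^{n}\,\delta\,\delta_1^{(n-5)/3}.
\]
We now use \eqref{Cauchy} and $\sum_m2^{-|m|}\le8^n$, and obtain
\[
|K_I-K_I^0|\le\delta\,\delta_1^{-5/3}\bigl(16\Lambda\delta_1^{1/3}\rho/\rho_1\bigr)^n .
\]
It remains to choose $\delta_1$ with $16\Lambda\delta_1^{1/3}\le\theta\rho_1$.
\end{proof}

Since $d_h\equiv n\pmod2$, changing the sign of all $h_i$ multiplies $K_I$ by $(-1)^n$.

\section{Reduction to a continuant}\label{sec:cont}

We need two elementary facts about recurrences of the form
\begin{equation}\label{rec}
x_0=1,\qquad x_i=\sum_{n\ge1}c_{i,n}x_{i-n}\quad(1\le i\le N),
\end{equation}
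where $x_i=0$ for $i<0$ and $c_{i,n}=0$ for $n>i$.

\begin{lem}\label{pos}
Suppose that the $c_{i,n}$ are real, $c_{i,1}\ge1$ and $\sum_{n\ge2}2^{n-1}|c_{i,n}|\le\frac12$. Then $x_N>0$.
\end{lem}
\begin{proof}
We show $x_i\ge x_{i-1}/2>0$ by induction. The earlier cases give $0\le x_{i-n}\le2^{n-1}x_{i-1}$, and we insert this in \eqref{rec}.
\end{proof}

\begin{prop}\label{reduce}
Let $M\ge1$, $0<\theta\le1/(2M+6)$ and $0<\eta\le\frac12$. Suppose that
\[
|c_{i,1}|\le M,\qquad|c_{i,2}+\beta_i^0|\le\eta\theta^2\quad(i\ge2),\qquad|c_{i,n}|\le\eta\theta^n\quad(n\ge3),
\]
where $|\beta_i^0|\ge1$. Then there are $\alpha_i,\beta_i$ with $|\alpha_i-c_{i,1}|\le\eta$ and $|\beta_i-\beta_i^0|\le\eta$ such that $x_N=y_N$, where $y_i$ is the continuant
\begin{equation}\label{three}
y_0=1,\qquad y_1=\alpha_1,\qquad y_i=\alpha_iy_{i-1}-\beta_iy_{i-2}.
\end{equation}
The $\alpha_i,\beta_i$ are given by real rational expressions in the $c_{i,n}$ whose denominators do not vanish. The substitution $c_{i,n}\mapsto(-1)^nc_{i,n}$ changes the sign of $\alpha_i$ and fixes $\beta_i$.
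\end{prop}
\begin{proof}
We look for $y_i=x_i+\sum_{j\ge1}u_{i,j}x_{i-j}$, working backwards from the right end. Put $u_{N,j}=u_{N-1,j}=0$. For $i=N,N-1,\dots,2$ define
\begin{align*}
\alpha_i&=c_{i,1}+u_{i,1},\qquad\beta_i=\alpha_iu_{i-1,1}-c_{i,2}-u_{i,2},\\
u_{i-2,j}&=\beta_i^{-1}\bigl(\alpha_iu_{i-1,j+1}-c_{i,j+2}-u_{i,j+2}\bigr),
\end{align*}
and finally put $\alpha_1=c_{1,1}+u_{1,1}$.

Assume that $|u_{i,j}|,|u_{i-1,j}|\le\eta\theta^j$ for all $j$. Then $|\alpha_i|\le M+1$. Since $(M+1)\theta+2\theta^2\le\frac12$, we obtain in turn
\[
|\beta_i-\beta_i^0|\le\eta/2,\qquad|\beta_i|\ge\tfrac12,\qquad|u_{i-2,j}|\le\eta\theta^j .
\]
So the definitions make sense, and the bounds hold for all $i$.

By \eqref{rec}, $y_i=\sum_{n\ge1}(c_{i,n}+u_{i,n})x_{i-n}$ for $i\ge1$. The defining formulas say precisely that the coefficients of $x_{i-1},x_{i-2},\dots$ agree on the two sides of \eqref{three}. Clearly $y_0=1$, $y_1=\alpha_1$ and $y_N=x_N$. The last assertion follows by the same induction, in which $u_{i,j}$ acquires the sign $(-1)^j$.
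\end{proof}

\section{Degeneracies of the ground state}

We return to \eqref{H}. After a relabelling of the axes and a rotation of every second spin, the prediction of \cite{VKM} reads as follows.

\begin{conjecture}[Vionnet--Kumar--Mila]\label{conj}
Let $J_i=g_i=1$ and $J_i^y=0$. As soon as a uniform coupling $J^x<0$ is switched on, the ground state of the chain of $N$ sites is degenerate at exactly $N$ values of $h$.
\end{conjecture}

We work under the more general assumptions
\begin{equation}\label{hyp}
1\le J_i,g_i\le\Lambda,\qquad|J_i^x|+|J_i^y|\le\eps,\qquad\kappa_i=\kappa\,\ell_i\ \text{ with }\ 1\le\ell_i\le\Lambda,
\end{equation}
where $\kappa$ is a real number. In particular $|\kappa|,|\kappa_i|,|t_i|\le\eps$. Formula \eqref{D} defines $D=D(h)$ for all real $h$. Conjugation by $\prod_i\sigma_i^z$ shows that $D(-h)=(-1)^ND(h)$.

\begin{thm}\label{main}
There are $\eps_0>0$ and $C$, depending only on $\Lambda$, such that the following holds for every $N\ge2$ whenever \eqref{hyp} is satisfied with $\eps\le\eps_0$.
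\begin{enumerate}
\item Let $\kappa>0$. The ground state of $H$ is degenerate for exactly $N$ real values $h^{(1)}<\dots<h^{(N)}$ of the field. At each of them the degeneracy is twofold, and the levels $E_+$ and $E_-$ cross transversally. Moreover
\[
|h^{(j)}-\omega_j|\le C\eps\sqrt\kappa,
\]
where $\omega_1<\dots<\omega_N$ are the eigenvalues of the Jacobi matrix $\mathsf A$ with zero diagonal and off-diagonal entries $\sqrt{J_i\kappa_i/(g_ig_{i+1})}$.
\item Let $\kappa\le0$. The ground state is non-degenerate for every $h\ne0$. At $h=0$ it is degenerate if and only if $N$ is odd or $\kappa=0$.
\end{enumerate}
\end{thm}

We first treat the fields that lie outside the polydisc. They include the quantum critical region, where no expansion of the ground state is available. Also, $H$ may have positive off-diagonal entries. Nevertheless the Perron--Frobenius theorem applies to $e^{-\tau H}$ at one suitable time.

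\begin{lem}\label{strong}
Let $0<h_0\le1$. If $\eps$ is small enough in terms of $h_0$ and $\Lambda$, then for all $N$ and all $h\ge h_0$ the ground state is non-degenerate and $D(h)>0$.
\end{lem}
\begin{proof}
Put $\tau_0=1/(40\Lambda)$ and $\tau=\tau_0/\max(1,h)$. We show that each entry $\langle\sigma|e^{-\tau H}|\sigma'\rangle$ in the $\sigma^z$-basis is positive. The ground state is then unique and has positive coefficients, so that its parity is $+1$.

Using \eqref{Hl}, write $-H=h\sum g_i\sigma_i^x+\sum W_i$. The bond term $W_i$ is dominated entrywise by $\bar W_i=2\Lambda+\eps\sigma_i^x\sigma^x_{i+1}$. Expand $e^{-\tau H}$ in the Dyson series in the $W_i$, and group the terms according to the set of bonds that occur. Each group factorizes over the connected components of that set. A site $i$ that is not touched contributes
\[
p_i=\langle\sigma_i|e^{\tau hg_i\sigma^x}|\sigma_i'\rangle\in\{\cosh\tau hg_i,\ \sinh\tau hg_i\}.
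\]
A component $I$ with $n\ge2$ sites contributes the sum $w_I$ of the terms in which each of its $n-1$ bonds occurs.

Replacing $W_i$ by $\bar W_i$ gives a majorant of $|w_I|$. After this replacement all the operators commute, so the majorant is the corresponding entry of
\[
\prod_{i\in I}e^{\tau hg_i\sigma^x_i}\prod_{i,\,i+1\in I}(u+v\sigma_i^x\sigma^x_{i+1}),\qquad u=e^{2\Lambda\tau}\cosh\eps\tau-1,\quad v=e^{2\Lambda\tau}\sinh\eps\tau .
\]
Each $\sigma_i^x$ exchanges $\cosh$ and $\sinh$ in $p_i$, which costs at most a factor $\coth\tau_0h_0$. Hence
\[
|w_I|\le(u+v\coth^2\tau_0h_0)^{n-1}\prod_{i\in I}p_i\le6^{-(n-1)}\prod_{i\in I}p_i
\]
for small $\eps$, because $e^{1/20}-1<\frac16$. The entry $\langle\sigma|e^{-\tau H}|\sigma'\rangle$, divided by $\prod_ip_i$, is thus the value $x_N$ of a recurrence \eqref{rec} with $c_{i,1}=1$ and $|c_{i,n}|\le6^{-(n-1)}$. Lemma \ref{pos} applies.
\end{proof}

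\begin{proof}[Proof of Theorem \ref{main}]
Put $Z=4\Lambda$, $M=\Lambda(Z+1)$ and $\theta=1/(2M+6)\le\frac1{16}$. Take $\eps_1,C_1$ from Lemma \ref{block}, and decrease $\eps_1$ so that $C_1\eps_1\le\frac12$. Let $h_0=\sqrt{\eps_1}$, and take $\eps_0\le\eps_1$ small enough for Lemma \ref{strong}. By that lemma and the symmetry $h\mapsto-h$, there is no degeneracy for $|h|\ge h_0$. For $|h|\le h_0$ we are in the polydisc. By Lemma \ref{KTlem}, the ground state is then degenerate exactly when $D(h)=0$, and the degeneracy is twofold.

For a scale $\rho>0$, equation \eqref{renewal} is the recurrence \eqref{rec} with
\[
x_i=\rho^{-i}F_i,\qquad c_{i,n}=\rho^{-n}K_{[i-n+1,\,i]} .
\]

\smallskip\noindent
{\it The range $Z\sqrt{|\kappa|}\le h\le h_0$, $h>0$.} Apply Lemma \ref{block} with $\rho=h$ and with $\eps_1$ in place of $\eps$. We have $c_{i,1}=g_i\ge1$ and
\[
\sum_{n\ge2}2^{n-1}|c_{i,n}|\le\frac{2\Lambda^2}{Z^2}+\frac14\sum_{n\ge2}(2\theta)^n<\frac12 .
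\]
So $D(h)>0$ by Lemma \ref{pos}. If $\kappa=0$, then $D(0)=0$ by Lemma \ref{select}, and the proof is complete in this case.

\smallskip\noindent
{\it The range $|h|\le Z\sqrt{|\kappa|}$, $\kappa\ne0$.} Take $\rho=\sqrt{|\kappa|}$ and $h=\rho z$, with $z$ complex and $|z|<Z+1$. By Lemma \ref{block}, Proposition \ref{reduce} applies with
\[
\eta=C_1\eps,\qquad c_{i,1}=g_iz,\qquad\beta_i^0=J_{i-1}\kappa_{i-1}/|\kappa| .
\]
Hence $D=\rho^Ny_N(z)$. The coefficients of the continuant are holomorphic in $z$, real for real $z$, and satisfy
\[
\alpha_i(z)=g_iz+O(\eps),\qquad\beta_i(z)=\beta_i^0+O(\eps).
\]
The functions $\alpha_i$ are odd and the $\beta_i$ are even. All implied constants depend only on $\Lambda$.

Suppose that $\kappa>0$. Let $\mathsf J(z)$ be the symmetric tridiagonal matrix with diagonal entries $\alpha_i/g_i$ and off-diagonal entries $-\sqrt{\beta_{i+1}/(g_ig_{i+1})}$. Then
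\begin{equation}\label{det}
D(\rho z)=\rho^N\Bigl(\prod_ig_i\Bigr)\det\mathsf J(z),\qquad\mathsf J(z)=z-\rho^{-1}\mathsf A+\mathsf R(z),
\end{equation}
where $\mathsf R$ is tridiagonal with holomorphic entries of size $O(\eps)$. By Cauchy's estimate, $\|\mathsf R\|$ and $\|\mathsf R'\|$ are $O(\eps)$ on $[-Z,Z]$.

On this interval $\mathsf J(z)$ is a real Jacobi matrix with non-zero off-diagonal entries. Its eigenvalues $\mu_j(z)$ are therefore simple and smooth. For small $\eps_0$ we have $\mathsf J'(z)\ge\frac12$, so
\[
\mu_j'(z)\ge\tfrac12,\qquad\mu_j(z)=z-\omega_j/\rho+O(\eps)
\]
in a suitable numbering. Since $|\omega_j|\le2\Lambda\rho$, each $\mu_j$ has exactly one zero in $[-Z,Z]$. This zero is simple and lies within $O(\eps)$ of $\omega_j/\rho$. Two different $\mu_j$ never vanish at the same point, as the eigenvalues are simple. This proves the first part.

Suppose that $\kappa<0$. Then $\beta_i<0$ on $[-Z,Z]$. As $\alpha_i$ is odd, Schwarz's lemma gives $\alpha_i(z)=z(g_i+O(\eps))$. By \eqref{three}, $y_N(z)>0$ for $0<z\le Z$. At $z=0$ all $\alpha_i$ vanish, so $y_N(0)=0$ exactly when $N$ is odd. This proves the second part.
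\end{proof}

For the chain of Conjecture \ref{conj} we have $\kappa=-J^x$, and we obtain the following.

\begin{cor}
There is an absolute constant $\eps_0>0$ such that the conclusion of Conjecture \ref{conj} holds for all $-\eps_0\le J^x<0$ and all $N\ge2$. The crossings are at
\[
h=2\sqrt{|J^x|}\,\Bigl(\cos\frac{j\pi}{N+1}+O(|J^x|)\Bigr),\qquad j=1,\dots,N,
\]
uniformly in $j$ and $N$.
\end{cor}

\begin{rem}
No randomness or translation invariance was used. Theorem \ref{main} holds for every individual realization of the disorder that satisfies \eqref{hyp}.
\end{rem}

\section{The uniform chain and the factorizing field}

Now let $J_i=g_i=1$, and let $J^x$ and $J^y$ be independent of $i$. Assume that $\kappa=J^y-J^x>0$, and put $\eps=|J^x|+|J^y|$. We write $D_N=\frac12(E_--E_+)$ for the chain of $N$ sites. The factorizing field is
\[
h_f=2\sqrt{(1-J^x)(J^y-J^x)} .
\]
It defines the Peschel--Emery line, which is expected to separate the oscillating regime from the monotone one (see \cite{CL,CMR}). We begin with its known characteristic property.

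\begin{lem}[\cite{PE,KTM,KST}]\label{PElem}
Let $\eps$ be small. If the field is $h_f/2$ at the two end sites and $h_f$ at the other sites, then $E_+=E_-$ for every $N\ge2$.
\end{lem}
\begin{proof}
Up to a constant, the Hamiltonian is the sum over the bonds of
\[
\kappa+2n_i+\kappa A_i-(J^x+J^y)B_i-\tfrac12h_f(\sigma_i^x+\sigma^x_{i+1}).
\]
On the odd states of the two spins this operator has eigenvalues $0$ and $2+2J^y$. On the even states it has the matrix
\[
\begin{pmatrix}2\kappa&-h_f\\-h_f&2-2J^x\end{pmatrix},
\]
which is non-negative and singular. Choose $v\in(0,1)$ with $2v/(1+v^2)=2\kappa/h_f$. Then each bond operator annihilates $\phi=(|{\uparrow}\rangle+v|{\downarrow}\rangle)^{\otimes N}$. Hence $\phi\pm P\phi$ are ground states of both parities.
\end{proof}

\begin{thm}\label{uniform}
If $\eps$ is smaller than an absolute constant, the following statements hold for all $N\ge2$, with absolute implied constants.
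\begin{enumerate}
\item All $N$ crossings lie in $(-h_f,h_f)$.
\item For $|h|<h_f$,
\begin{equation}\label{asym}
D_N(h)=a\,\mu^N\Bigl(\frac{\sin((N+1)k+\varphi)}{\sin k}+O(\eps4^{-N})\Bigr).
\end{equation}
Here $a,\mu,k,\varphi$ are continuous functions of $h$ that do not depend on $N$, and
\[
a=1+O(\eps),\quad\mu=\sqrt\kappa\,(1+O(\eps)),\quad\cos k=\frac{h}{2\sqrt\kappa}+O(\eps),\quad\varphi=O(\eps\sin k).
\]
The function $k$ decreases strictly from $\pi$ at $h=-h_f$ to $0$ at $h=h_f$.
\item For $|h|<h_f$, the number of crossings in $[h,h_f)$ is $Nk(h)/\pi+O(1)$.
\end{enumerate}
In particular, the crossings become dense in exactly the interval $[-h_f,h_f]$ as $N\to\infty$.
\end{thm}
\begin{proof}
Put $\rho=\sqrt\kappa$ and $h=\rho z$. By translation and reflection symmetry, $K_I$ depends only on the length $n$ of the block and on the number of marked ends. Let $K(w)$, $L(w)$, $T(w)$ be the series $\sum_n\rho^{-n}K_Iw^n$ for two, one and no marked ends respectively. By Lemma \ref{block} with $M=3$ and $\theta=\frac1{16}$, each of them is holomorphic and equal to $zw-w^2+O(\eps)$ for $|z|<3$ and $|w|\le8$. By \eqref{renewal},
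\begin{equation}\label{gen}
1+\sum_{N\ge1}\rho^{-N}D_Nw^N=1+T+\frac{L^2}{1-K}=\frac{(1+L-K)^2}{1-K}+(T+K-2L).
\end{equation}

We have $|w^2-zw+1|\ge3$ for $4\le|w|\le8$. By Rouch\'e's theorem, $1-K$ has exactly two zeros $w_\pm$ in $|w|\le8$, and both lie in $|w|<4$. Thus
\[
1-K=(w^2-pw+q)\,U(w),\qquad p=z+O(\eps),\quad q=1+O(\eps),\quad U=1+O(\eps).
\]
The estimates for $p$ and $q$ follow from the contour integrals for the power sums of $w_\pm$, and the estimate for $U$ from the maximum principle. The functions $p,q$ are holomorphic in $z$ and real for real $z$. Since $K$ is invariant under $(z,w)\mapsto(-z,-w)$, $p$ is odd and $q$ is even. The discriminant $p^2-4q=z^2-4+O(\eps)$ therefore has exactly two zeros $\pm z_*$ in $|z|\le\frac52$. They are real and simple, and $z_*=2+O(\eps)$.

We claim that $z_*=h_f/\rho$. Take $z=h_f/\rho=2+O(\eps)$, and halve the field at the two end sites. This leaves $K$ unchanged. It replaces $T$ by another holomorphic function, and $L$ by
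\[
\tilde L=\tfrac12zw-w^2+O(\eps)=w(1-w)+O(\eps).
\]
By Lemma \ref{PElem}, the left side of \eqref{gen} becomes a polynomial. So $\tilde L^2/(1-K)$ has no pole in $|w|<8$, and $\tilde L$ vanishes at both $w_+$ and $w_-$. These two points lie in the disc $|w-1|<\frac12$, in which $\tilde L$ has only one zero. Hence $w_+=w_-$, which proves the claim.

Return to the uniform field. Put $G=(1+L-K)^2/U=1+O(\eps)$ and $f(w)=G(w)w^{-N-1}$. We extract the coefficient of $w^N$ in \eqref{gen} by moving the contour to $|w|=8$. The integral of $w^{-N-1}/(w^2-pw+q)$ over that circle vanishes, and $T+K-2L=O(\eps)$. Therefore
\begin{equation}\label{res}
\rho^{-N}D_N=-\frac{f(w_+)-f(w_-)}{w_+-w_-}+O(\eps8^{-N}),
\end{equation}
where the quotient means $f'(w_+)$ if $w_+=w_-$.

If $z_*\le z\le\frac52$, then $w_\pm\in(0,3)$. For some $\xi\in(0,3)$ the main term of \eqref{res} equals
\[
-f'(\xi)=\xi^{-N-2}\bigl((N+1)G(\xi)-\xi G'(\xi)\bigr)\ge3^{-N-2}.
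\]
So $D_N>0$ in this range. By Theorem \ref{main} there is no crossing with $z>\frac52$. This proves the first statement.

If $z$ is real and $|z|<z_*$, then $w_\pm=\sqrt q\,e^{\mp ik}$, where $\cos k=p/(2\sqrt q)=z/2+O(\eps)$. By Cauchy's estimate, $\cos k$ is strictly increasing in $z$, and it equals $\pm1$ at $z=\pm z_*$. Formula \eqref{res} now gives \eqref{asym} with
\[
a=|G(w_+)|/q,\qquad\mu=\rho/\sqrt q,\qquad\varphi=\arg G(w_+).
\]
We have $\varphi=O(\eps\sin k)$, because $G$ is real on the real axis and $G'=O(\eps)$ in $|w|\le4$.

As $h$ decreases from $h_f$ to $-h_f$, the phase $(N+1)k+\varphi$ moves continuously from $0$ to $(N+1)\pi$. For $j=0,\dots,N$, consider the first point at which it equals $(j+\frac12)\pi$. By \eqref{asym}, $D_N$ has the sign $(-1)^j$ there. So each of the $N$ intervals between these points contains a crossing. By Theorem \ref{main} these are all the crossings. At the $j$-th one from the right we therefore have $(N+1)k=j\pi+O(1)$, and the third statement follows.
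\end{proof}

\begin{prob}
The numerical results of \cite{VKM} indicate $N$ crossings for every $J^x<0$. Our proof needs $\eps$ to be small, both in Lemma \ref{block} and in Lemma \ref{strong}. Does the uniform open chain have exactly $N$ ground state crossings whenever $1>J^y>J^x>-1$? The corresponding questions for periodic chains and for higher spin are also left open here.
\end{prob}

\end{document}
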